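\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{On the Milnor Fibers of Cohen-Macaulay\\ Threefold Singularities of Type $2$ in $\CC^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider an isolated Cohen-Macaulay threefold singularity of type $2$ in
$\CC^5$ whose Tjurina transform has isolated singularities, with Milnor
numbers adding up to $r$. Fr\"uhbis-Kr\"uger and Zach proved that its Milnor
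fiber has Betti numbers $1,0,1,r$. We give a simpler proof. By the implicit
function theorem, the inclusion of a small Milnor fiber into a larger one
factors through a bouquet of one $2$-sphere and $r$ spheres of dimension $3$.
The Betti numbers, and even the homotopy type, can be read off from this
factorization.
\end{abstract}

\section{Introduction}

By the theorems of Milnor \cite{Mil68} and Hamm \cite{Hamm}, the Milnor fiber
of an isolated complete intersection singularity (ICIS) has reduced homology
only in the middle degree. This already fails for isolated Cohen-Macaulay
codimension $2$ (ICMC2) singularities. Damon and Pike \cite{DP} computed Euler
characteristics for the simple threefolds classified in \cite{FN} and found
cases in which the second Betti number cannot vanish.

Fr\"uhbis-Kr\"uger and Zach explained this by means of the Tjurina
modification. For a threefold given by a $3\times2$ matrix, it replaces the
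singular point by a projective line. They showed in \cite[Theorem 4.4]{FKZ}
that, if the transform $Y_0$ has only isolated singularities, the Milnor fiber
has
\[
 b_0=1,\quad b_1=0,\quad b_2=1,\quad b_3=r,
\]
where $r$ is the sum of the Milnor numbers of $Y_0$. Their proof has three
stages. First $Y_0$ is retracted onto the line, using a theorem of
{\L}ojasiewicz and the conical structure of the singularity. Then an Ehresmann
flow identifies $Y_0$ with a nearby fiber outside a system of nested Milnor
tubes. Finally excision and two long exact sequences transfer the homology
from one fiber to the other.

Zach later treated larger classes of singularities by deeper methods. He
obtained $b_2=1$ without any hypothesis on $Y_0$ from a study of line
singularities \cite{Z1}, derived a bouquet decomposition from Tib\u{a}r's
handlebody theorem \cite{Z2}, and determined the cohomology below the middle
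degree for larger matrices \cite{Z3}. These theorems do not express $b_3$ by
the Milnor numbers of $Y_0$. For that formula the simplest proof we know of is
the original one, which is reviewed in \cite[Section 1]{Z1}.

In this article we prove the theorem without any of the three stages. The
implicit function theorem solves the equations of the transform over a sphere
with at most three holes. Filling the holes with local Milnor fibers gives a
space $W$ which is a bouquet of spheres up to homotopy. It fits into a chain
of maps
\[
 \begin{matrix}\text{small local}\\ \text{Milnor fibers}\end{matrix}
 \;\to\;
 \begin{matrix}\text{small}\\ \text{Milnor fiber}\end{matrix}
 \;\to\; W \;\to\;
 \begin{matrix}\text{large}\\ \text{Milnor fiber}\end{matrix}
 \;\to\; \PP^1 ,
\]
and the theorem follows by looking at the composites of two consecutive
arrows. The topology of the singular fibers $X_0$ and $Y_0$ is never
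determined. The same chain gives the homotopy type of the Milnor fiber, which
could so far be obtained by combining \cite{FKZ} with \cite{Z2}.

Several ingredients are borrowed. The Tjurina modification in family is taken
from \cite{FKZ}. The map to $\PP^1$ is studied in \cite{Z1}, where one also
finds the $2$-cycle obtained by capping off a sphere with holes in the local
Milnor fibers. Trapping a space between two neighborhoods whose inclusion is a
homotopy equivalence is a classical device, familiar from Prill's good
neighborhoods \cite{Pri}. Our contribution is the space $W$ and the argument
with the chain above.

Section 2 fixes the setting. In section 3 we prove the two facts about the
Tjurina transform which we need, so that no result of \cite{FKZ} is assumed.
Section 4 contains the theorem and its proof, and section 5 gives examples.

\section{Basic facts on the presentation matrix}

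Let $(X_0,0)\subset(\CC^5,0)$ be an ICMC2 singularity of Cohen-Macaulay type
$2$. By the Hilbert-Burch theorem \cite{Bur}, its ideal is generated by the
$2$-minors of a matrix
\[
 M_0\in\Mat(3,2;\CC\{x_1,\dots,x_5\}),\qquad M_0(0)=0.
\]
Every flat deformation $X\to(\CC,0)$ of $X_0$ is given by the $2$-minors of a
holomorphic matrix $M(x,\eps)$ with $M(x,0)=M_0(x)$, see \cite{Sch}.

We fix an arbitrary smoothing of $X_0$, a matrix $M$ describing it, and a
representative $X\subset U\times D\subset\CC^5\times\CC$ so small that the
threefolds $X_0\setminus\{0\}$ and $X_\eps$, $\eps\neq0$, are smooth. Then
\begin{equation}\label{eqn:nonzero}
 M(x,\eps)\neq0\qquad\text{for }(x,\eps)\neq(0,0).
\end{equation}
Indeed, at a zero of $M$ the $2$-minors vanish to second order, so the fiber
through this point has a $5$-dimensional Zariski tangent space there.

\section{The Tjurina modification and a binary cubic}

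The two lemmas of this section are variants of Propositions 3.8, 3.9 and
Lemma 3.14 in \cite{FKZ}.

\begin{construction}[Tjurina modification in family]
Regard $s=(s_1:s_2)\in\PP^1$ as a column vector and put
\[
 Y=\{(x,\eps,s)\in U\times D\times\PP^1 : M(x,\eps)\cdot s=0\}.
\]
Let $Y_\eps\subset U\times\PP^1$ be the fiber over $\eps$, and let
$L:Y_\eps\to\PP^1$ be the projection. The special fiber $Y_0$ is the Tjurina
transform of $X_0$. It contains the line $E=\{0\}\times\PP^1$.
\end{construction}

\begin{lemma}\label{lem:transform}
Forgetting $s$ gives isomorphisms $Y_0\setminus E\cong X_0\setminus\{0\}$ and
$Y_\eps\cong X_\eps$ for $\eps\neq0$. At each $p\in E$, the germ $(Y_0,p)$ is
a complete intersection of dimension $3$, and $Y$ is a smoothing of it.
\end{lemma}

\begin{proof}
Near a point other than the origin, some entry of $M$ is a unit by
(\ref{eqn:nonzero}). Row and column operations turn the rows of $M$ into
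$(1,0)$, $(0,a)$, $(0,b)$. Then $X$ is given by $a=b=0$ and $Y$ by
$a=b=s_1=0$, which proves the first claim. Hence $\dim Y_0=3$. As $Y_0$ is cut
out of a smooth sixfold by three equations, it is locally a complete
intersection, and any perturbation of these equations is flat.
\end{proof}

\begin{lemma}\label{lem:cubic}
Suppose that $Y_0$ has at most isolated singularities. After renumbering the
coordinates, write $x=(u,v)$ with $u=(x_1,x_2,x_3)$ and $v=(x_4,x_5)$. The
numbering can be chosen so that the binary cubic
\[
 d(s)=\det\frac{\partial (M_0\cdot s)}{\partial u}\Big|_{x=0}
\]
is not identically zero. Every singular point of $Y_0$ is of the form $(0,s)$
with $d(s)=0$.
\end{lemma}

\begin{proof}
The singular points lie on $E$. Since $M_0(0)=0$, the derivative of
$M_0\cdot s$ in the direction of $\PP^1$ vanishes along $E$. So $Y_0$ is
smooth at $(0,s)$ if and only if some $3$-minor of
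$\partial(M_0\cdot s)/\partial x$ is nonzero there. By assumption $E$ contains
a smooth point of $Y_0$, and we take for $d$ a minor which is nonzero at that
point.
\end{proof}

\section{The Milnor fiber and its cycles}

Homology is taken with integer coefficients. We begin by recalling two
standard facts. Let $Z\subset\CC^N\times\CC$ be a smoothing of a germ
$(Z_0,p)$ with at most an isolated singularity, and let $B_R$ be the closed
ball of radius $R$ around $p$. Every small $R>0$ is a \emph{Milnor radius}:
the manifold $Z_0\setminus\{p\}$ is transversal to all spheres around $p$ of
radius at most $R$. For such an $R$ and small $\eps\neq0$, the Milnor fiber is
the compact manifold with boundary $Z_\eps\cap B_R$, see \cite{Mil68} or
\cite[Chapter 2]{Loo}.

\begin{enumerate}[(A)]
\item \emph{Independence of the radius.} If $0<\rho<R$ and $\eps\neq0$ is
small enough, then $Z_\eps\cap B_\rho\hookrightarrow Z_\eps\cap B_R$ is a
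homotopy equivalence. (The distance from $p$ has no critical point on $Z_0$ in
the compact shell between the two spheres, hence none on $Z_\eps$.)
\item \emph{Hamm's theorem} (\cite{Hamm}, \cite[Chapter 5]{Loo}). If $(Z_0,p)$
is an ICIS of dimension $m\geq1$, the Milnor fiber is homotopy equivalent to a
bouquet of $m$-spheres. Their number is the Milnor number $\mu(Z_0,p)$, which
is $0$ at a smooth point.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $(X_0,0)\subset(\CC^5,0)$ be an ICMC2 singularity of Cohen-Macaulay type
$2$ whose Tjurina transform $Y_0$ has at most isolated singularities, and let
$r$ be the sum of their Milnor numbers. Then the Milnor fiber of any smoothing
of $X_0$ has the Betti numbers
\[
 b_0=1,\quad b_1=0,\quad b_2=1,\quad b_3=r.
\]
More precisely, it is homotopy equivalent to $S^2\vee\bigvee_{j=1}^rS^3$.
\end{theorem}

\begin{proof}
Choose a coordinate $\lambda$ on $\PP^1=\CC\cup\{\infty\}$ in which the
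distinct zeros $\lambda_1,\dots,\lambda_n$ of the cubic $d$ are finite, and
put $p_i=(0,\lambda_i)$. By Lemma \ref{lem:cubic} we have
$r=\sum_i\mu(Y_0,p_i)$. Let $R$ be a Milnor radius for $(X_0,0)$ and for all
$(Y_0,p_i)$, so small that the discs $|\lambda-\lambda_i|\leq R$ are disjoint.
For $0<\eta\leq R$ and small $\eps\neq0$, the sets
\[
 F(\eta)=Y_\eps\cap\{|x|\leq\eta\}\quad\supset\quad
 F_i(\eta)=Y_\eps\cap\{|x|^2+|\lambda-\lambda_i|^2\leq\eta^2\}
\]
are the Milnor fibers of $(X_0,0)$ and of $(Y_0,p_i)$, by Lemma
\ref{lem:transform}.

\medskip\noindent
\emph{The space $W$.} Let $K$ be $\PP^1$ with the open discs
$|\lambda-\lambda_i|<R/2$ removed. For every $s\in K$, the system
$M(u,v,\eps)\cdot s=0$ holds at $(u,v,\eps)=0$, and there its Jacobian
determinant with respect to $u$ is $d(s)\neq0$. Since $K$ is compact, the
implicit function theorem gives $0<\rho\leq\alpha\leq R/4$ with the following
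property: for $s\in K$ and $|v|,|\eps|\leq\rho$, the system has exactly one
solution $u$ with $|u|\leq\alpha$, and it depends continuously on
$(s,v,\eps)$.

Now fix $\eps$ with $0<|\eps|\leq\rho$, so small that (A) applies to
$F(\rho)\subset F(R)$ and to all $F_i(\rho)\subset F_i(R)$. Forgetting $u$ is
a homeomorphism
\[
 T:=Y_\eps\cap\{s\in K,\ |u|\leq\alpha,\ |v|\leq\rho\}
 \;\cong\;K\times\{|v|\leq\rho\}.
\]
On $T$ we have $|x|\leq R/2$. Hence $T$ lies in $F(R)$, and its part $T_i$
over the circle $|\lambda-\lambda_i|=R/2$ lies in $F_i(R)$. We define $W$ by
taking the disjoint union of $T,F_1(R),\dots,F_n(R)$ and gluing $T$ to each
$F_i(R)$ along $T_i$ only.

Contracting the ball $\{|v|\leq\rho\}$, we see that $W$ is, up to homotopy,
the surface $K$ attached to the $F_i(R)$ along its boundary circles. The
$F_i(R)$ are simply connected by (B), so the attaching loops may be replaced
by constant ones \cite[Proposition 0.18]{Hat}. This turns $K$ into a
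$2$-sphere which meets each $F_i(R)$ in one point. Therefore
\begin{equation}\label{eqn:bouquet}
 W\simeq S^2\vee F_1(R)\vee\dots\vee F_n(R)\simeq S^2\vee\bigvee_{j=1}^rS^3 ,
\end{equation}
and the inclusions of the $F_i(R)$ identify $H_3(W)$ with
$\bigoplus_iH_3(F_i(R))$.

\medskip\noindent
\emph{The chain of maps.} All pieces of $W$ are subsets of $F(R)$, which gives
a map $f:W\to F(R)$. A point of $F(\rho)$ lies in $T$ if $s\in K$, in $F_i(R)$
if $|\lambda-\lambda_i|\leq R/2$, and in $T_i$ if both conditions hold.
Sending it to the corresponding piece defines a continuous map
$g:F(\rho)\to W$. With the inclusion $\iota$ we obtain
\[
 \bigsqcup_iF_i(\rho)\xrightarrow{\ \iota\ }F(\rho)\xrightarrow{\ g\ }W
 \xrightarrow{\ f\ }F(R)\xrightarrow{\ L\ }\PP^1 .
\]
Consider the three composites of consecutive arrows.
\begin{enumerate}[(i)]
\item $f\circ g$ \emph{is a homotopy equivalence.} It is the inclusion
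$F(\rho)\subset F(R)$, so this is (A).
\item $g\circ\iota$ \emph{is bijective on $H_3$.} As $\rho<R/2$, it consists
of the inclusions $F_i(\rho)\subset F_i(R)\subset W$, so this follows from (A)
and (\ref{eqn:bouquet}).
\item $L\circ f$ \emph{is bijective on $H_k$ for $k\neq3$.} By
(\ref{eqn:bouquet}) it suffices to show that it maps $H_2(W)\cong\ZZ$ onto
$H_2(\PP^1)$. Extend $K=K\times\{0\}\subset T$ to a map $\sigma:\PP^1\to W$ by
filling in the $i$-th boundary loop inside $F_i(R)$. Then
$L\circ f\circ\sigma$ is the identity on $K$ and maps the $i$-th hole into the
disc $|\lambda-\lambda_i|\leq R$. Linear interpolation in these discs is a
homotopy to the identity of $\PP^1$.
\end{enumerate}

By (i), $f_*$ is surjective in every degree and injective on the image of
$g_*$. In degree $3$ this image is everything, by (ii). In all other degrees
$f_*$ is injective by (iii). So $f_*$ is an isomorphism, and
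(\ref{eqn:bouquet}) gives the Betti numbers.

Finally, (i) also shows that $f$ is surjective on $\pi_1$. Thus $F(R)$ is
simply connected, like $W$, and the homology isomorphism $f$ is a homotopy
equivalence by Whitehead's theorem \cite[Corollary 4.33]{Hat}.
\end{proof}

\begin{remark}
The proof also locates the cycles, as do \cite{FKZ} and \cite{Z1}. By (ii),
the third homology group of the Milnor fiber is the direct sum of those of the
local Milnor fibers. By (iii), $L$ identifies the second homology group with
$H_2(\PP^1)$.
\end{remark}

\section{The homotopy type of some simple singularities}

To apply Theorem \ref{thm:main} one has to inspect at most three points of
$Y_0$, the zeros of $d$. We illustrate this with two series from \cite{FN}.
The results agree with the Betti numbers tabulated in \cite{FKZ}.

\begin{example}
For $k,l\geq2$ let
\[
 M_0^T=\begin{pmatrix}x_5^2+x_4^k&x_2&x_3\\ x_1&x_4&x_5^2+x_2^l\end{pmatrix},
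 \qquad d(s)=s_1^2s_2 .
\]
In the chart $s_1=1$, the last two equations of $Y_0$ eliminate $x_2$ and
$x_3$. What remains is the $A_{k-1}$ singularity $x_5^2+x_4^k+s_2x_1=0$. In
the chart $s_2=1$ we find in the same way the $A_{l-1}$ singularity
$s_1x_3+x_5^2+x_2^l=0$. Here $K$ is an annulus, and the Milnor fiber is
homotopy equivalent to a bouquet of one $S^2$ and $k+l-2$ copies of $S^3$.
\end{example}

\begin{example}
The series $\Pi_k$ is given by
\[
 M_0^T=\begin{pmatrix}x_1&x_2&x_3\\ x_4&x_1&x_2+x_5^k\end{pmatrix},
 \qquad d(s)=s_1^3 .
\]
At the only zero $s=(0:1)$ of $d$, the map $M_0\cdot s=(x_4,x_1,x_2+x_5^k)$ is
a submersion. So $Y_0$ is smooth, and the Milnor fiber is homotopy equivalent
to $S^2$ for every $k$.
\end{example}

\end{document}
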